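# Sharp $L^p$ bounds for wave operators of finite rank and trace class perturbations of the Laplacian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H=-\Delta+\sum_j\pm\langle\cdot,\varphi_j\rangle\varphi_j$ on $\mathbb R^d$. We show that the number of derivatives of $\varphi_j$ needed for the $L^p$ boundedness of the wave operators is exactly $\max\{0,\frac{d-1}2|\frac12-\frac1p|-\frac12\}$. The endpoint bounds hold under the decay $\langle x\rangle^{-\delta}$ with $\delta>\max\{d,3/2\}$. If $\delta>d+1$, positive perturbations need no spectral assumption. Both decay thresholds are optimal. We also settle the case $d=2$, $p=\infty$, and we allow infinite rank.

## 1. Introduction

Let
$$H=-\Delta+V,\qquad V=\sum_{j=1}^N\varepsilon_j\langle\cdot,\varphi_j\rangle\varphi_j,\qquad \varepsilon_j=\pm1,\quad N\le\infty,\quad \sum_j\|\varphi_j\|_2^2<\infty .$$
By the Kato–Rosenblum theorem, the wave operators $W_\pm=\text{s-}\lim_{t\to\pm\infty}e^{itH}e^{it\Delta}$ exist and are complete. We call an operator $T$ on $L^2$ *bounded on $L^p$* if $\|Tf\|_p\lesssim\|f\|_p$ for $f\in L^2\cap L^p$.

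### 1.1. Known results

Nier and Soffer [NS] proved boundedness for $1<p<\infty$ when $N=1$ and $d\ge3$. They assume a spectral condition and $\langle x\rangle^b\langle D\rangle^\beta\varphi\in L^2$, with $b>[d/2]+2$ and $\beta\ge\max\{\frac{d-3}2,\frac12[\frac d2]\}$.

The best result I know is due to Cheng, Huang, Soffer and Wu [CHSW]. They assume $N<\infty$, $\varepsilon_j=1$, real orthonormal $\varphi_j$, and
$$|\partial^\beta\varphi_j|\lesssim\langle x\rangle^{-\delta}\ \ (|\beta|\le[d/2]),\qquad \delta>d+2,\qquad \inf_{\lambda>0}|\det M(\lambda)|>0,$$
with $M$ as in (1.1) below. They obtain boundedness for $1\le p\le\infty$ if $d\ge3$, or if $d\le2$ and all $\int\varphi_j$ vanish. Otherwise they obtain boundedness for $1<p<\infty$, weak type $(1,1)$, and unboundedness on $L^1$. Unboundedness on $L^\infty$ is obtained only for $d=1$. They also ask about $N=\infty$.

For multiplicative potentials, endpoint results were recently obtained in [HY, CMY1, CMY2]. In particular, [CMY1] proves unboundedness on $L^1(\mathbb R^2)$ and $L^\infty(\mathbb R^2)$ when zero is regular. Counterexamples with rough potentials are in [EGG]. These theorems do not apply to the nonlocal operators considered here.

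### 1.2. New results

Fix $\theta\in C_c^\infty(\mathbb R^d)$ with $\sum_{z\in\mathbb Z^d}\theta(\cdot-z)=1$, and define
$$\|\phi\|_{X^s}=\sum_{z\in\mathbb Z^d}\|\theta(\cdot-z)\phi\|_{H^s},\qquad X=X^0\subset L^1\cap L^2 .$$
For $2\le q\le\infty$ put
$$\sigma=(d-1)\Big(\frac12-\frac1q\Big),\qquad s(q)=\max\Big\{0,\frac{\sigma-1}2\Big\}.$$
Thus $s(\infty)=\max\{0,(d-3)/4\}$.

Let $\Lambda=\sqrt{-\Delta}$, $R_\lambda=(-\Delta-\lambda^2-i0)^{-1}$ and $J=\operatorname{diag}(\varepsilon_j)$. For $v\in\ell^2$ (meaning $\mathbb C^N$ if $N<\infty$) let $\Phi v=\sum v_j\varphi_j$. Set
$$M(\lambda)=J+F(\lambda),\qquad F_{ij}(\lambda)=\langle R_\lambda\varphi_j,\varphi_i\rangle. \tag{1.1}$$
We use two conditions.

**(P)** $M(\lambda)$ is invertible for every $\lambda>0$.

**(Z)** The Hermitian form $\langle Jv,v'\rangle+\langle\Lambda^{-1}\Phi v,\Lambda^{-1}\Phi v'\rangle$ is nondegenerate on $\ell^2$ if $d\ge3$, and on $\{v:\int\Phi v=0\}$ if $d\le2$.

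Condition (Z) is automatic when all $\varepsilon_j=1$, since the form is then positive definite.

**Theorem 1.** *Let $d\ge3$ and $2\le q\le\infty$. Assume (P), (Z) and $\sum a_j^2<\infty$, where*
$$a_j=\|\varphi_j\|_{X^{s(q)}}+\|(1-\Delta)^{-1}\varphi_j\|_q .$$
*Then $W_\pm$ are bounded on $L^p$ for $q'\le p\le q$.*

By Sobolev embedding, the second term in $a_j$ is redundant if $d\le4$ or $s(q)=0$.

**Theorem 2.** *Let $d\in\{1,2\}$ and $\gamma>1-d/2$. Assume (P), (Z) and $\sum a_j^2<\infty$, where*
$$a_j=\|\varphi_j\|_X+\||x|^\gamma\varphi_j\|_1 .$$
*Then $W_\pm$ are bounded on $L^p$ for $1<p<\infty$ and are of weak type $(1,1)$. If all $\int\varphi_j$ vanish, they are bounded on $L^1$ and $L^\infty$. Otherwise they are unbounded on each of these two spaces.*

**Theorem 3.** *In Theorems 1 and 2, condition (P) can be omitted if $\sum_j\|\langle x\rangle^b\varphi_j\|_2^2<\infty$ for some $b>d/2+1$.*

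The following immediate consequence compares directly with [CHSW].

**Corollary 4.** *Let $N<\infty$, $\varepsilon_j=1$ and $|\varphi_j(x)|\lesssim\langle x\rangle^{-\delta}$. If $d\ge4$, assume also that $\|\varphi_j\|_{C^\tau(B(x,1))}\lesssim\langle x\rangle^{-\delta}$ for some $\tau>(d-3)/4$. Suppose that either $\delta>d+1$, or $\delta>\max\{d,3/2\}$ and (P) holds. Then the conclusions of Theorem 1 (with $q=\infty$) and Theorem 2 hold.*

| | [CHSW] | This paper |
|---|---|---|
| Derivatives | $[d/2]$ | none if $d\le3$; threshold $(d-3)/4$ if $d\ge4$ |
| Decay, with spectral assumption | $\delta>d+2$ | $\delta>\max\{d,3/2\}$ |
| Decay, without it | not treated | $\delta>d+1$ |
| $L^\infty(\mathbb R^2)$, some $\int\varphi_j\neq0$ | undecided | unbounded |
| Rank | finite | finite or infinite |

For example, the summability hypothesis of Theorem 1 holds for $V=\sum_jc_j\langle\cdot,\varphi(\cdot-x_j)\rangle\varphi(\cdot-x_j)$ with $\varphi$ Schwartz, real $(c_j)\in\ell^1$ and arbitrary centres $x_j$.

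The hypotheses are optimal already for positive perturbations of rank one.

**Theorem 5.** *Let $H=-\Delta+\langle\cdot,\varphi\rangle\varphi$.*

*(a) If $s(q)>0$, there is a real compactly supported $\varphi$, lying in $C^\tau\cap H^\tau$ for every $\tau<s(q)$, such that $|M|\ge1/2$ and $W_\pm$ are unbounded on $L^q$ and on $L^{q'}$.*

*(b) For any $\varphi\in L^2$ and $1\le p\le\infty$, boundedness of $W_+$ or $W_-$ on $L^p$ implies $(1-\Delta)^{-1}\varphi\in L^p$.*

*(c) There is a smooth real $\varphi$ satisfying (P), with all derivatives $O(\langle x\rangle^{-\max\{d,3/2\}})$, such that $W_\pm$ are unbounded on at least one of $L^1$, $L^\infty$. It is odd if $d\ge2$, and has integral zero if $d=1$.*

*(d) For every $d$ there is a smooth real $\varphi$ of integral zero, with all derivatives $O(\langle x\rangle^{-d-1})$, such that $W_\pm$ are unbounded on at least one of $L^1$, $L^\infty$.*

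Optimality of the decay is claimed only for the endpoint bounds. Indefinite perturbations that violate (Z) are not treated.

**Method and credit.** The main step factors each dyadic piece of $W_-$ through weighted $L^p$ spaces on the time axis of the free wave equation. The stationary formula is that of [NS, CHSW]. The use of Wiener algebras is inspired by [BG, BS], and the weights are those in the theory of radial multipliers [GS]. The change of basis and the rescaled block inversion in Section 6 follow [CHSW]. The Hilbert transform in $|x|^2$ appears in [Y, CHSW]. The division argument in Section 7 goes back to Agmon [A].

## 2. Preliminaries

Complex conjugation exchanges $W_+$ and $W_-$, replaces $\varphi_j$ by $\bar\varphi_j$, and transposes $M$. It therefore suffices to study $W=W_-$.

Write $s=s(q)$ and $\nu=(d-1)/2$. For $d\le2$ we take $q=\infty$, so that $s=0$ and $\|(1-\Delta)^{-1}\varphi_j\|_q\lesssim a_j$. Implicit constants never depend on the summation indices $i,j,k,l$.

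We use $\hat f(\xi)=\int e^{-ix\cdot\xi}f\,dx$ and $\langle f,g\rangle=\int f\bar g$. The unit sphere is $\mathbb S$, and functions of $|\xi|$ are identified with radial functions. Fix a real even $\chi\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$. For $k\in\mathbb Z$ put
$$\chi_k=\chi(2^{-k}\cdot),\qquad\beta_k=\chi_k-\chi_{k-1},\qquad\tilde\beta_k=\chi_{k+2}-\chi_{k-3}.$$
Let $S_k,P_k,\tilde P_k$ be the corresponding Fourier multipliers, and define $\kappa_k$ by $\hat\kappa_k=\chi_k$.

The norm of $X$ is equivalent to the sum of the $L^2$ norms over unit cubes. Moreover,
$$\sum_{k\ge0}4^{ks}\|P_k\phi\|_X^2\lesssim\|\phi\|_{X^s}^2. \tag{2.1}$$
Indeed, by Minkowski's inequality and translation we may assume $\operatorname{supp}\phi\subset\operatorname{supp}\theta$. The rapid decay of the kernel of $P_k$ then gives $\|P_k\phi\|_X\lesssim\|P_k\phi\|_2+2^{-k(s+1)}\|\phi\|_2$.

### 2.1. Two algebras

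Let $B$ be the algebra of Fourier transforms of finite measures, with the total variation norm. This norm is dilation invariant, and $\|\hat f\|_B=\|f\|_1$. Multipliers in $B$ act boundedly on $X$ and on every $L^p$. The algebra contains $H^b(\mathbb R^d)$ for $b>d/2$. By dyadic decomposition it also contains smooth symbols of negative order, and $|\eta|^c\chi(\eta)$ for $c>0$.

Let $B(\Omega)$ be the algebra of restrictions to $\Omega$, with the quotient norm. Write $\|\cdot\|_{(r)}$ for the norm of $B(\{0<|\eta|\le r\})$. The identity $e^{-ix\cdot\eta}-1=-ix\cdot\eta\int_0^1e^{-itx\cdot\eta}dt$ gives
$$\|e^{-ix\cdot\eta}-1\|_{(r)}\lesssim\min\{1,r|x|\}. \tag{2.2}$$

We say that $T$ has *Fourier kernel* $t$ if $\widehat{Tf}(\xi)=(2\pi)^{-d}\int t(\xi,\eta)\hat f(\eta)d\eta$. Suppose $t=\omega(\xi,\eta)\hat\phi(\xi)\overline{\hat\psi(\eta)}$ with $\omega\in B(\mathbb R^{2d})$. Then $T$ is an average of rank one operators formed from translates of $\phi$ and $\psi$, so
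$$\|T\|_{p\to p}\le\|\omega\|_B\|\phi\|_p\|\psi\|_{p'}. \tag{2.3}$$
Every $\omega$ used below is smooth and compactly supported in $\eta$, and is the sum of a function of $\eta$ and a symbol of order $-2$ in $\xi$. Such a function lies in $B(\mathbb R^{2d})$, by dyadic decomposition in $\xi$.

The second algebra, $\mathcal A$, consists of the functions $g(\lambda)=\int e^{i\lambda\tau}d\mu(\tau)$ on $\mathbb R$ with $\|g\|_{\mathcal A}=\int(1+|\tau|)^\sigma d|\mu|<\infty$.

The norm of a vector or matrix of functions always means the $\ell^2$ sum of the norms of its entries. For Banach algebras these norms are submultiplicative.

**Lemma 6.** *Let $C$ be a constant invertible matrix such that $C-J$ is Hilbert–Schmidt. If a matrix $E$ has small norm in $B(\Omega)$ or $\mathcal A$, then $\|(C+E)^{-1}-C^{-1}\|\lesssim\|E\|$. In particular, if $E\in B$ near $\eta_0$ and $J+E(\eta_0)$ is invertible, then $(J+E)^{-1}-J\in B$ near $\eta_0$.*

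*Proof.* The matrix $C^{-1}-J$ is Hilbert–Schmidt, so multiplication by $C^{-1}$ is bounded in these norms. The Neumann series gives the first claim. For the second, (2.2) and dominated convergence show that the norm of $E-E(\eta_0)$ on a ball about $\eta_0$ tends to zero with the radius. ∎

### 2.2. The stationary formula

For $\operatorname{Im}\lambda\ge0$, the free resolvent $R_\lambda$ is convolution with a kernel $E_\lambda$. Let $\lambda$ range over a compact set, which excludes $0$ if $d\le2$. Then $E_\lambda(x)$ is continuous in $\lambda$ and dominated by a fixed function in $L^1+L^\infty$. Since $X*X\subset L^1\cap L^\infty$, the pairing $\langle R_\lambda\phi,\psi\rangle$ is continuous in $\lambda$ and locally $O(\|\phi\|_X\|\psi\|_X)$. Hence $F$ is continuous with Hilbert–Schmidt values. For $\lambda>0$,
$$\operatorname{Im}\langle R_\lambda\phi,\phi\rangle=c_d\lambda^{d-2}\int_{\mathbb S}|\hat\phi(\lambda\omega)|^2d\omega,\qquad c_d=\tfrac\pi2(2\pi)^{-d}. \tag{2.4}$$

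Let $\mathcal D$ be the space of $f\in L^2$ with $\hat f$ compactly supported in $\mathbb R^d\setminus\{0\}$. For $f\in\mathcal D$ and $\phi\in X$ define, as a functional on $X$,
$$T_\phi f=(2\pi)^{-d}\int\hat f(\eta)\,R_{|\eta|}\phi\,d\eta .$$
Put $w(\eta)=(\overline{\hat\varphi_j(\eta)})_j$ and $m(\eta)=M(|\eta|)^{-1}w(\eta)$. If $f\in\mathcal D$ and $M(|\eta|)$ is invertible on $\operatorname{supp}\hat f$, then
$$(I-W)f=\sum_iT_{\varphi_i}m_i(D)f. \tag{2.5}$$
Indeed, writing $W$ as an Abel limit gives
$$(I-W)f=\lim_{\epsilon\downarrow0}i\int_{-\infty}^0e^{\epsilon t}e^{itH}Ve^{it\Delta}f\,dt=\lim_{\epsilon\downarrow0}\frac1{(2\pi)^d}\int\hat f(\eta)(H-|\eta|^2-i\epsilon)^{-1}\Phi Jw(\eta)\,d\eta .$$
Now use the resolvent identity $(H-\lambda^2)^{-1}\Phi JM(\lambda)=R_\lambda\Phi$, pair with an element of $X$, and let $\epsilon\to0$.

We will split (2.5) into series that converge absolutely in the $L^2$ operator norm. The resulting identities extend to $L^2$ by density.

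## 3. Factorization through the wave equation

Let $X_k$ be the set of $\phi\in X$ with $\hat\phi$ supported in $2^{k-3}\le|\xi|\le2^{k+3}$.

**Lemma 7.** *For $k\ge0$, $\phi\in X_k$ and $\psi\in X$,*
$$\|e^{it\Lambda}\phi\|_p\lesssim\langle t\rangle^{(d-1)(1/p-1/2)}\|\phi\|_X\qquad(1\le p\le2), \tag{3.1}$$
$$\sup_x\int_{\mathbb R}\langle t\rangle^\nu|e^{it\Lambda}\phi(x)|\,dt\lesssim2^{k\nu}\|\phi\|_X, \tag{3.2}$$
$$\int_{\mathbb R}\langle t\rangle^c|\langle e^{it\Lambda}\phi,\psi\rangle|\,dt\lesssim2^{kc}\|\phi\|_X\|\psi\|_X\qquad(0\le c\le\nu). \tag{3.3}$$

*Proof.* Put $\lambda=2^k$ and choose $\zeta\in C_c^\infty(0,\infty)$ equal to $1$ on $[1/8,8]$. By summation and translation, it suffices to estimate $u(t)=e^{it\Lambda}\zeta(\Lambda/\lambda)\phi$, where $\phi$ is now supported in the unit cube centred at $0$ and $\|\phi\|_2=1$.

Recall the standard expansion
$$\jmath(r):=\int_{\mathbb S}e^{ir\omega_1}d\omega=\sum_\pm e^{\pm ir}b_\pm(r),\qquad|b_\pm^{(L)}(r)|\lesssim_L\langle r\rangle^{-\nu-L}\quad(r\ge0). \tag{3.4}$$
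Use polar coordinates, integration by parts, and $\langle\lambda t\rangle\lesssim\langle\lambda x\rangle\langle\lambda(|x|-|t|)\rangle$. For every $L$, the kernel of $e^{it\Lambda}\zeta(\Lambda/\lambda)$ is then bounded by
$$C_L\lambda^d\langle\lambda t\rangle^{-\nu}\langle\lambda(|x|-|t|)\rangle^{-L}. \tag{3.5}$$
Outside the shell $\Sigma=\{||x|-|t||\le\sqrt d\}$ it follows that
$$|u(t,x)|\lesssim\langle t\rangle^{-\nu}\langle|x|-|t|\rangle^{-d-1}.$$
This suffices for the contribution of that region to (3.1) with $p=1$, to (3.2), and to (3.3) with $c=0$. It remains to consider $\Sigma$.

For (3.1) with $p=1$, use Cauchy–Schwarz. We have $\|u(t)\|_2\lesssim1$, and the section of $\Sigma$ at time $t$ has volume $O(\langle t\rangle^{d-1})$. Hölder's inequality then gives the other values of $p$.

For (3.2), first let $|x|\ge2\sqrt d$. Then $|t|\ge1$ on $\Sigma$, and (3.5) gives the bound $\lambda^{d-\nu-1}=\lambda^\nu$. If $|x|\le2\sqrt d$, then $|t|\le3\sqrt d$ on $\Sigma$. We apply Cauchy–Schwarz and Plancherel's theorem in $t$:
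$$\int|u(t,x)|^2dt\lesssim\int_0^\infty|\zeta(r/\lambda)|^2r^{2d-2}\Big(\int_{\mathbb S}|\hat\phi(r\omega)|d\omega\Big)^2dr\lesssim\lambda^{d-1}.$$

For (3.3) with $c=0$, we may assume that $\psi$ is supported in a unit cube. This cube meets $\Sigma$ only for a set of times of bounded measure, and $|\langle u(t),\psi\rangle|\lesssim\|\psi\|_2$. The case $c=\nu$ follows from (3.2), and Hölder's inequality gives the rest. ∎

For $\phi\in X_k$ we have $\|\Lambda^{-1}\phi\|_X\lesssim2^{-k}\|\phi\|_X$ and
$$R_\lambda\phi=\int_0^\infty e^{i\lambda t}\sin(t\Lambda)\Lambda^{-1}\phi\,dt. \tag{3.6}$$
This is elementary for $\operatorname{Im}\lambda>0$. By (3.3) it extends to real $\lambda$ after pairing with $X$.

**Proposition 8.** *For $k\ge0$, $\phi,\psi\in X_k$, $g\in\mathcal A$ and $q'\le p\le q$,*
$$\big\|T_\phi\,g(\Lambda)\,\overline{\hat\psi}(D)\big\|_{p\to p}\lesssim2^{k(\sigma-1)}\|g\|_{\mathcal A}\|\phi\|_X\|\psi\|_X .$$

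*Proof.* For functions on $\mathbb R$ put
$$\|h\|_{Y_p}=\|\langle t\rangle^{-\nu}h\|_{L^p(\langle t\rangle^{d-1}dt)}=\|\langle t\rangle^{(d-1)(1/p-1/2)}h\|_{L^p(dt)}.$$
The norms of $Y_p$ and $Y_{p'}$ are dual for the unweighted pairing. Translation by $\tau$ has norm $O(\langle\tau\rangle^\sigma)$ on $Y_p$.

Define $A_\phi^\pm h=\int h(t)e^{\pm it\Lambda}\phi\,dt$. Up to a factor $C\|\phi\|_X$, its norm from $Y_p$ to $L^p$ is at most:

- $1$ for $p=1$, by (3.1);
- $2^{k\nu}$ for $p=\infty$, by (3.2);
- $1$ for $p=2$, by (3.3), because $(A_\phi^\pm)^*A_\phi^\pm$ is convolution with $\langle e^{\mp it\Lambda}\phi,\phi\rangle$.

The Riesz–Thorin theorem and duality give
$$\|A_\phi^\pm\|_{Y_p\to L^p}\lesssim2^{k(d-1)(1/2-1/p)_+}\|\phi\|_X,\qquad\|(A_\psi^-)^*\|_{L^p\to Y_p}\lesssim2^{k(d-1)(1/p-1/2)_+}\|\psi\|_X .$$
Write $g(\lambda)=\int e^{i\lambda\tau}d\mu(\tau)$. By (3.6),
$$T_\phi\,g(\Lambda)\overline{\hat\psi}(D)f=\frac1{2i}\big(A^+_{\Lambda^{-1}\phi}-A^-_{\Lambda^{-1}\phi}\big)(\mathbf 1_{t>0}h),$$
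where
$$h(t)=\langle e^{it\Lambda}g(\Lambda)f,\psi\rangle=\int\big((A_\psi^-)^*f\big)(t+\tau)\,d\mu(\tau).$$
Multiplying the bounds proves the claim. ∎

## 4. High energies

**Proposition 9.** *For $n$ large, $(I-W)(I-S_n)$ is bounded on $L^p$ for $q'\le p\le q$. Neither (P) nor (Z) is needed.*

*Proof.* **Step 1: inversion of $M$.** For $\lambda\ge2^n$,
$$F_{ij}(\lambda)=(1-\chi_{n-1}(\lambda))\langle(\Lambda^2-\lambda^2)^{-1}S_{n-3}\varphi_j,\varphi_i\rangle+\sum_{k\ge n-2}\langle R_\lambda P_k\varphi_j,\tilde P_k\varphi_i\rangle .$$
As a function on $\mathbb R$, the first term is supported in $|\lambda|\ge2^{n-1}$, and all its derivatives are $O(\lambda^{-2}a_ia_j)$. Since $H^L(\mathbb R)\subset\mathcal A$ for large $L$, its $\mathcal A$ norm is $O(2^{-n}a_ia_j)$. By (3.3) and (3.6),
$$\|\langle R_\lambda P_k\varphi_j,\tilde P_k\varphi_i\rangle\|_{\mathcal A}\lesssim2^{k(\sigma-1)}\|P_k\varphi_j\|_X\|\tilde P_k\varphi_i\|_X .$$
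As $\sigma-1\le2s$, these bounds sum to $O(a_ia_j)$ by (2.1).

By dominated convergence, the $\mathcal A$ norm of this extension of $F|_{[2^n,\infty)}$ tends to zero as $n\to\infty$. For large $n$, Lemma 6 gives
$$G:=M^{-1}=J+\Gamma\ \text{ on }[2^n,\infty),\qquad\|\Gamma\|_{\mathcal A}\le1 .$$

**Step 2: comparable frequencies.** By (2.5), the operator in question is the sum over $i$ and $k>n$ of
$$T_{\tilde P_k\varphi_i}m_i(D)P_k+U_{ik},\qquad U_{ik}:=T_{(I-\tilde P_k)\varphi_i}m_i(D)P_k .$$
By Proposition 8 and (2.1), the norms of the first terms have sum at most
$$C\sum_{i,j}\|G_{ij}\|_{\mathcal A}\sum_{k>n}4^{ks}\|\tilde P_k\varphi_i\|_X\|P_k\varphi_j\|_X\lesssim\sum_{i,j}a_i\|G_{ij}\|_{\mathcal A}\,a_j<\infty .$$

**Step 3: auxiliary estimates.** Put $\psi_{ik}=\sum_j\overline{G_{ij}}(\Lambda)P_k\varphi_j$. The Fourier kernel of $U_{ik}$ is
$$t_k(\xi,\eta)\hat\varphi_i(\xi)\overline{\hat\psi_{ik}(\eta)},\qquad t_k=\frac{1-\tilde\beta_k(\xi)}{|\xi|^2-|\eta|^2}.$$
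Choose $\zeta\in C_c^\infty(1/4,4)$ equal to $1$ on $[1/2,2]$, and set
$$\omega_0=\zeta(\eta)(1+|\xi|^2)t_0,\qquad\omega_1=\zeta(\eta)\frac{1+|\xi|^2}{|\xi|^2}\big(|\eta|^2t_0+1\big).$$
Both are of the type described after (2.3). For $\omega_1$, note that $|\eta|^2t_0+1=|\xi|^2/(|\xi|^2-|\eta|^2)$ near $\xi=0$. For $\eta\in\operatorname{supp}\beta_k$,
$$t_k=\frac{\omega_0(2^{-k}\xi,2^{-k}\eta)}{4^k+|\xi|^2},\qquad t_k+\frac1{|\eta|^2}=\frac{\omega_1(2^{-k}\xi,2^{-k}\eta)\,|\xi|^2}{(4^k+|\xi|^2)|\eta|^2}. \tag{4.1}$$

We claim that
$$\Big(\sum_i\|\psi_{ik}\|_r^2\Big)^{1/2}\lesssim2^{-ks}\qquad(q'\le r\le2), \tag{4.2}$$
$$\Big(\sum_i\|\Lambda^{-2}(\psi_{ik}-\varepsilon_iP_k\varphi_i)\|_q^2\Big)^{1/2}\lesssim2^{-k}. \tag{4.3}$$
Estimate (4.2) follows from (3.1), (2.1) and Step 1.

For (4.3), write $F=F^0+F^1$ on $\operatorname{supp}\beta_k$, where $F^1_{ij}=\langle R_\lambda\tilde P_k\varphi_j,\varphi_i\rangle$. The first identity in (4.1) gives $\|F^0\|_{B(\operatorname{supp}\beta_k)}\lesssim4^{-k}$. By (3.6) and (3.3) with $c=0$, we have $|F^1_{ij}|\lesssim2^{-k(1+2s)}a_ia_j$. After increasing $n$, we therefore have $\Gamma=\Gamma^0+\Gamma^1$ on $\operatorname{supp}\beta_k$, where $\Gamma^0=(J+F^0)^{-1}-J$ and
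$$\|\Gamma^0\|_{B(\operatorname{supp}\beta_k)}\lesssim4^{-k},\qquad\sup_\eta\|\Gamma^1(\eta)\|_{\ell^2\to\ell^2}\lesssim2^{-k(1+2s)}.$$
Since $\|\Lambda^{-2}P_k\varphi_j\|_q\lesssim a_j$, the contribution of $\Gamma^0$ to (4.3) is $O(4^{-k})$. By Bernstein's inequality and Plancherel's theorem, that of $\Gamma^1$ is $O(2^{k(d(1/2-1/q)-3-2s)})$. Finally, $d(1/2-1/q)\le\sigma+1/2\le2s+3/2$. This proves (4.3).

**Step 4: separated frequencies.** By interpolation it suffices to treat $p\in\{q',2,q\}$. From (2.3) and (4.1),
$$\|U_{ik}\|_{p\to p}\lesssim\|(4^k-\Delta)^{-1}\varphi_i\|_p\|\psi_{ik}\|_{p'}. \tag{4.4}$$

First suppose $d|1/2-1/p|<2$, which includes $p=2$. If $p\ge2$, apply the scaled Sobolev inequality to the first factor in (4.4). If $p\le2$, bound that factor by $4^{-k}\|\varphi_i\|_p$ and apply Bernstein's inequality to the second. Together with (4.2), this gives
$$\sum_i\|U_{ik}\|_{p\to p}\lesssim2^{k(d|1/2-1/p|-2)},$$
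which is summable in $k$.

In the remaining case $d(1/2-1/q)\ge2$, so $s\ge1/4$. For $p=q$ we have $\|(4^k-\Delta)^{-1}\varphi_i\|_q\le2\|(1-\Delta)^{-1}\varphi_i\|_q$. Hence $\sum_i\|U_{ik}\|_{q\to q}\lesssim2^{-ks}$, which is summable.

For $p=q'$, the second identity in (4.1) gives
$$\big\|U_{ik}+\langle\cdot,\Lambda^{-2}\psi_{ik}\rangle\varphi_i\big\|_{q'\to q'}\lesssim\|\Delta(4^k-\Delta)^{-1}\varphi_i\|_X\,\|\Lambda^{-2}\psi_{ik}\|_q .$$
The first factor is at most $Ca_i\sum_{l\ge0}\min\{1,4^{l-k}\}2^{-ls}\lesssim2^{-k/4}a_i$. The second is bounded in $\ell^2_i$ by (4.3). So these norms are summable in $i$ and $k$.

What remains is the operator $\sum_i\langle\cdot,\sum_{k>n}\Lambda^{-2}\psi_{ik}\rangle\varphi_i$. By (4.3), the inner sum differs from $\varepsilon_i\Lambda^{-2}(I-S_n)\varphi_i$ by an element of $\ell^2_i(L^q)$. Also $\|\Lambda^{-2}(I-S_n)\varphi_i\|_q+\|\varphi_i\|_{q'}\lesssim a_i$. Hence this operator is bounded on $L^{q'}$. ∎

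## 5. Bounded energies and the proof of Theorem 1

Fix $n$ as above. Define the operators
$$K_l=T_{\kappa_{l+2}}S_l,\qquad L_l=K_l-K_{l-1},$$
which do not depend on $V$. On $\mathcal D$ we have $K_n=\sum_{l\le n}L_l$. The input and output frequencies of $L_l$ are at most $2^{l+3}$.

**Lemma 10.** *For $1\le p\le\infty$, $\|L_l\|_{p\to p}\lesssim2^{l(d-2)}$.*

*Proof.* By scaling we may take $l=0$. Then
$$L_0=T_{\kappa_2-\kappa_{-3}}P_0+T_{\kappa_{-3}}P_0+T_{\kappa_2-\kappa_1}S_{-1}.$$
Proposition 8, with $q=\infty$ and $g=1$, handles the first term. The other two have Fourier kernels in $C_c^\infty(\mathbb R^{2d})$. ∎

**Lemma 11.** *Let $\Psi\in L^1$ with $\hat\Psi$ supported in $2^{l-1}\le|\xi|\le2^{l+1}$. Put $h(\eta)=(R_{|\eta|}\Psi)(0)$ and $C_l=2^{l(d-2)}\|\Psi\|_1$. Then, for all $r>0$,*
$$\|h\|_B\lesssim C_l,\qquad\|h-h(0)\|_{(r)}\lesssim\min\{1,2^{-l}r\}^2C_l,\qquad\||\eta|^{1/2}h\|_{(r)}\lesssim\min\{r,2^l\}^{1/2}C_l .$$

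*Proof.* Scale to $l=0$ and $\|\Psi\|_1=1$. Then $\|\Psi\|_X\lesssim1$, since $\Psi=\Psi*\kappa_1$. Choose $\zeta\in C_c^\infty(1/8,8)$ equal to $1$ on $[1/4,4]$. The function $(1-\zeta)h$ is a smooth symbol of order $-2$, and near $0$ it is a smooth function of $|\eta|^2$. All bounds here are uniform in $\Psi$.

By (3.1), $\|\zeta(\eta)e^{it|\eta|}\|_B\lesssim\langle t\rangle^\nu$. So (3.6) and (3.2) give
$$\|\zeta h\|_B\lesssim\int_0^\infty\langle t\rangle^\nu\,|(\sin(t\Lambda)\Lambda^{-1}\Psi)(0)|\,dt\lesssim1 .$$
Thus $h$ and $|\eta|^{1/2}h$ belong to $B$. The estimates follow, using $\||\eta|^c\|_{(r)}\lesssim r^c$ for $c>0$. ∎

Define $\Psi_{ij}$ by $\hat\Psi_{ij}=\hat\varphi_j\overline{\hat\varphi_i}$. Then $\|\Psi_{ij}\|_1+\|\hat\Psi_{ij}\|_1\lesssim a_ia_j$ and $F_{ij}(\lambda)=(R_\lambda\Psi_{ij})(0)$.

Fix $\eta_0\ne0$. The parts of $\Psi_{ij}$ with frequency much smaller or much larger than $|\eta_0|$ contribute functions that are smooth near $\eta_0$, with derivatives $O(a_ia_j)$. Lemma 11 applies to the finitely many remaining dyadic pieces. Thus $F\in B$ near $\eta_0$. Since $w\in B$, Lemma 6 shows, in every dimension, that
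$$m\in B\ \text{ near each }\eta_0\ne0\text{ for which }M(|\eta_0|)\text{ is invertible.} \tag{5.1}$$

Suppose that $m\in B$ also on a punctured neighbourhood of $0$. Under (P), a partition of unity then gives $\|m\|_{(2^{n+1})}<\infty$. We have
$$T_{\varphi_i}S_n=\hat\varphi_i(D)K_n+T_{(I-S_{n+2})\varphi_i}S_n .$$
Apply (2.3) to the last term, with $\phi=(1-\Delta)^{-1}\varphi_i$, $\psi=\kappa_{n+1}$ and
$$\omega=\frac{(1-\chi_{n+2}(\xi))(1+|\xi|^2)\chi_n(\eta)}{|\xi|^2-|\eta|^2}. \tag{5.2}$$
Its norm is $O(a_i)$. Together with Proposition 9, this yields
$$W\equiv-\sum_i\hat\varphi_i(D)K_nm_i(D), \tag{5.3}$$
where $\equiv$ means equality modulo an operator bounded on $L^p$ for all $q'\le p\le q$.

*Proof of Theorem 1.* For $d\ge3$, the first bound in Lemma 11 is summable over $l\le0$. Hence $F\in B$ near $0$. By (Z), $M(0)$ is injective, and by the Fredholm alternative it is invertible. Lemma 6 gives $m\in B$ near $0$, so (5.3) holds.

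By Lemma 10, $K_n$ is bounded on every $L^p$. Finally, $\sum_i\|\varphi_i\|_1\|m_i\|_{(2^{n+1})}<\infty$ by Cauchy–Schwarz. ∎

## 6. Dimensions one and two: proof of Theorem 2

We may assume $\gamma<1$. Put $\alpha=\gamma-1+d/2\in(0,1)$. Write $h=\mathcal O(c)$ if $\|h\|_{(r)}\lesssim r^c$ for all small $r$. The entrywise estimates below carry factors $a_j$ or $a_ia_j$, so they also hold for the corresponding vectors and matrices. By (2.2),
$$w=w(0)+\mathcal O(\gamma). \tag{6.1}$$

### 6.1. Vanishing integrals

If $\int\varphi_i=\int\varphi_j=0$, then (2.2) gives $\|P_l\Psi_{ij}\|_1\lesssim2^{2l\gamma}a_ia_j$ for $l\le0$. Sum the second bound of Lemma 11 over $l\le0$, noting that $d-2+2\gamma=2\alpha\in(0,2)$. The part $(I-S_0)\Psi_{ij}$ contributes a smooth function of $|\eta|^2$ near $0$. Therefore
$$F_{ij}=\langle\Lambda^{-1}\varphi_j,\Lambda^{-1}\varphi_i\rangle+\mathcal O(2\alpha). \tag{6.2}$$

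Suppose that all the integrals vanish. Then (Z), Lemma 6 and (6.1) give $m=\mathcal O(\gamma)$, so (5.3) holds. By Lemma 10,
$$\sum_i\|\hat\varphi_i(D)L_lm_i(D)\|_{p\to p}\lesssim2^{l(d-2+2\gamma)}=2^{2l\alpha}\qquad(l\le n).$$
Hence $W$ is bounded on $L^p$ for $1\le p\le\infty$.

### 6.2. Reduction to one operator

Now suppose, after reordering, that $c_1\ne0$, where $c_j=\int\varphi_j$. Replace $\varphi_1$ by $\varphi_1/c_1$, and replace $\varphi_j$ by $\varphi_j-(c_j/c_1)\varphi_1$ for $j\ge2$.

This replaces $\Phi$ by $\Phi U$, where $U$ is invertible and $U-I$ has rank at most one. Accordingly we replace $M,w,m$ by $U^*MU$, $U^*w$, $U^{-1}m$. Then $\Phi m$ is unchanged, and so are the sums in (2.5) and (5.3). The new $a_j$ are square summable, and now $w(0)=e_1$.

Let $M_\flat=(M_{ij})_{i,j\ge2}$; this block is absent if $N=1$. By (6.2) and (Z), $M_\flat=M_\flat(0)+\mathcal O(2\alpha)$ with $M_\flat(0)$ invertible. Put
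$$\ell(\lambda)=\frac i{2\lambda}\quad(d=1),\qquad\ell(\lambda)=\frac1{2\pi}\log\frac1\lambda\quad(d=2).$$
Direct integration shows that $(R_\lambda\kappa_0)(0)-\ell(\lambda)$ is a smooth function of $\lambda^2$ near $0$. Also,
$$\|P_l(\Psi_{ij}-\delta_{i1}\delta_{j1}\kappa_0)\|_1\lesssim2^{l\gamma}a_ia_j\qquad(l\le0).$$
Sum the third bound of Lemma 11 when $d=1$, and the first when $d=2$. For the entries in the first row and column we obtain
$$\begin{aligned}|\eta|^{1/2}(M_{ij}-\delta_{i1}\delta_{j1}\ell)&=\mathcal O(\alpha)&&(d=1),\\ M_{ij}-\delta_{i1}\delta_{j1}\ell&=\mathcal O(0)&&(d=2).\end{aligned} \tag{6.3}$$

*The case $d=1$.* Let $\Theta=\operatorname{diag}(|\eta|^{1/2},1,1,\dots)$. Then
$$\Theta M\Theta=\operatorname{diag}(i/2,M_\flat(0))+\mathcal O(\alpha),\qquad\Theta w=|\eta|^{1/2}e_1+\mathcal O(\gamma).$$
Since $\alpha+1/2=\gamma$, Lemma 6 gives
$$m=\Theta(\Theta M\Theta)^{-1}\Theta w=\Theta\big(-2i|\eta|^{1/2}e_1+\mathcal O(\gamma)\big).$$
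In this case put $g=1/\ell=-2i|\eta|$.

*The case $d=2$.* First, $\|1/\ell\|_{(r)}\to0$ as $r\to0$. To see this, put $h=1/\ell$ and $h_l=h(2^l)$. For $k\le-3$,
$$\chi_kh=\sum_{l\le k}\beta_l(h-h_l)+\sum_{l<k}(h_l-h_{l+1})\chi_l+h_k\chi_k .$$
By rescaling, the terms of both series have $B$ norm $O(l^{-2})$. The last term has norm $O(|k|^{-1})$.

By (6.3), the Schur complement of $M_\flat$ in $M$ is $\ell+\mathcal O(0)$. Its inverse $g=(M^{-1})_{11}$ is therefore $\mathcal O(0)$. It is radial and satisfies $g=\ell^{-1}+O(\ell^{-2})$ pointwise. The block inversion formula gives $M^{-1}=J+\mathcal O(0)$.

In both dimensions we conclude that
$$m=\mathcal O(1-d/2),\qquad m_1=g+\mathcal O(2-d+\alpha).$$
In particular, (5.3) holds. For sufficiently negative $l$, the operator
$$\sum_i\hat\varphi_i(D)L_lm_i(D)-L_lg(D)=\sum_i(\hat\varphi_i-\delta_{i1})(D)L_lm_i(D)+L_l(m_1-g)(D)$$
has norm $O(2^{l\alpha})$ on every $L^p$, by Lemma 10. Fixing a sufficiently negative integer $k$, we obtain
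$$W\equiv-Z,\qquad Z=K_kg(D).$$
Explicitly,
$$Zf(x)=(2\pi)^{-d}\int(R_{|\eta|}\kappa_{k+2})(x)\,\chi_k(\eta)g(\eta)\hat f(\eta)\,d\eta. \tag{6.4}$$
We have $\|R_\lambda\kappa_{k+2}\|_\infty\lesssim|\ell(\lambda)|$ on the support of $\chi_k$. So (6.4) holds for all $f\in L^2$, and $Zf$ is continuous.

### 6.3. Upper bounds for $Z$

For $\lambda\le2^{k+1}$ write
$$R_\lambda\kappa_{k+2}=E_\lambda-\Xi_\lambda,\qquad\hat\Xi_\lambda(\xi)=\frac{1-\chi_{k+2}(\xi)}{|\xi|^2-\lambda^2}.$$
The contribution of $\Xi_\lambda$ to $Z$ is bounded on $L^p$ for $1\le p<\infty$. This follows from (2.3) and (5.2), with $k$ in place of $n$, because $\chi_kg\in B$ and the kernel of $(1-\Delta)^{-1}$ lies in $L^p$.

If $d=1$, then $g(\lambda)E_\lambda(x)=e^{i\lambda|x|}$. The contribution of $E_\lambda$ is
$$(\Pi_+S_kf)(|x|)+(\Pi_-S_kf)(-|x|),$$
where $\Pi_\pm$ are the Riesz projections.

If $d=2$, then $E_{|\eta|}(x)=\frac i4H_0^{(1)}(|\eta||x|)=E_{|x|}(\eta)$. Put $f_1=(\chi_kg)(D)f$. The contribution of $E_\lambda$ is
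$$\frac1{4\pi^2}\int\frac{f_1(y)\,dy}{|y|^2-|x|^2-i0}=\frac1{4\pi}\int_0^\infty\frac{f_1^\sharp(t)\,dt}{t-|x|^2-i0},$$
where $f_1^\sharp(t)$ is the mean of $f_1$ on the circle $|y|^2=t$. This identity holds first for $\hat f_1\in C_c^\infty(\mathbb R^2\setminus\{0\})$, and then by density. The map $x\mapsto|x|^2$ sends area measure to $\pi\,dt$.

In both cases the classical bounds for the Hilbert transform apply. Thus $Z$, and hence $W$, is bounded for $1<p<\infty$ and is of weak type $(1,1)$.

### 6.4. Failure on $L^\infty$

Let $f=\mathbf 1_{\{|y|<\rho\}}$ and $|x|=\rho\to\infty$. Then $|\hat f|\lesssim\rho^2$, and $\Xi_\lambda(x)=O(\rho^{-3})$ uniformly in $\lambda$. So $\Xi_\lambda$ contributes $O(1)$ to $Zf(x)$.

For $d=1$,
$$Zf(x)=\frac2\pi\int_0^\infty\chi_k(\lambda)e^{i\lambda\rho}\frac{\sin\lambda\rho}\lambda\,d\lambda+O(1)=\frac i\pi\log\rho+O(1).$$

For $d=2$ we have $\hat f(\lambda)=2\pi\rho J_1(\lambda\rho)/\lambda$, where $J_1$ is the Bessel function. Hence
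$$Zf(x)=\frac i4\int_0^\infty\chi_k(\lambda)g(\lambda)\,H_0^{(1)}(\lambda\rho)J_1(\lambda\rho)\,\rho\,d\lambda+O(1).$$
The product $H_0^{(1)}(t)J_1(t)$ is bounded on $(0,1]$. For $t\ge1$ it equals $(i-e^{2it})/(\pi t)+O(t^{-2})$. Replacing $g$ by $1/\ell$ costs $O(1)$, since $\lambda^{-1}\ell^{-2}$ is integrable at $0$. The oscillating term then contributes $O(1)$, by integration by parts. Thus
$$Zf(x)=-\frac12\int_{1/\rho}^{2^k}\frac{d\lambda}{\lambda\log(1/\lambda)}+O(1)=-\frac12\log\log\rho+O(1).$$
So $W$ is unbounded on $L^\infty$ in both dimensions.

### 6.5. Failure on $L^1$

Choose a real even $h$ with $h(0)=1$ and $\hat h\in C_c^\infty(\{1/2<|\xi|<2\})$. Put $h_\rho=h(\cdot/\rho)$ and $e(t)=(R_th)(0)$. The function $e$ is bounded, and $e(t)=-t^{-2}+O(t^{-4})$ for $t\ge1$. For large $\rho$, scaling gives
$$\langle R_\lambda\kappa_{k+2},h_\rho\rangle=\rho^2e(\rho\lambda).$$
Since $|g(\lambda)|\lambda^{d-1}\lesssim\lambda$, formula (6.4) yields
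$$\langle Z\kappa_{k+1},h_\rho\rangle=-(2\pi)^{-d}\int_{|\eta|>1/\rho}\frac{\chi_k(\eta)g(\eta)}{|\eta|^2}\,d\eta+O(1).$$
The modulus grows like $\log\rho$ if $d=1$ and like $\log\log\rho$ if $d=2$, while $\|h_\rho\|_\infty$ is constant. Hence $Z\kappa_{k+1}\notin L^1$. This completes the proof of Theorem 2. ∎

## 7. Embedded eigenvalues: proof of Theorem 3

Condition (P) was used only for the density of the functions allowed in (2.5), and to apply (5.1) at every $\eta_0\ne0$. Let $M(\lambda_0)$ be noninvertible, with $\lambda_0>0$. It suffices to show that $\lambda_0$ is isolated among such points, and that $m$ extends to a function in $B$ near each point of the sphere $\mathbb S_0=\{|\eta|=\lambda_0\}$.

**Regularity.** We have $w\in H^b$. Since $H^b$ is an algebra, also $(\hat\Psi_{ij})\in H^b$. The spherical means of this matrix lie in $H^b_{\rm loc}(0,\infty)$. In the variable $\lambda^2$, $F$ is therefore the boundary value of the Cauchy transform of an integrable function that is locally in $H^b$ on $(0,\infty)$. Hence $F\in H^b_{\rm loc}(0,\infty)$. In particular $F$ is $C^1$, because $b>3/2$.

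**Division.** If $h\in H^b$ near $\mathbb S_0$ vanishes on $\mathbb S_0$, then $h/(|\eta|-\lambda_0)\in H^{b-1}\subset B$ near $\mathbb S_0$. Indeed, in local coordinates $(t,y)$ with $t=|\eta|-\lambda_0$,
$$h(t,y)/t=\int_0^1(\partial_th)(\tau t,y)\,d\tau,$$
and composition with $t\mapsto\tau t$ has norm at most $\tau^{-1/2}$ on $H^{b-1}$. The same proof applies to vectors and matrices.

**Cancellation of the pole.** Let $Q$ be the orthogonal projection onto $\ker M(\lambda_0)$, which has finite dimension. By (2.4), $\operatorname{Im}M(\lambda_0)\ge0$. So every $v\in\ker M(\lambda_0)$ satisfies $M(\lambda_0)^*v=0$ and $\widehat{\Phi v}|_{\mathbb S_0}=0$. Equivalently, $QM(\lambda_0)=0$ and $Qw|_{\mathbb S_0}=0$. With $\lambda=|\eta|$, define
$$\tilde M=(I-Q)M+\frac{QM}{\lambda-\lambda_0},\qquad\tilde w=(I-Q)w+\frac{Qw}{\lambda-\lambda_0}.$$
By division, $\tilde M-J$ and $\tilde w$ lie in $B$ near $\mathbb S_0$. Moreover,
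$$\tilde M(\lambda_0)=M(\lambda_0)+QM'(\lambda_0).$$

We show that this operator is injective. Suppose it annihilates $v$. Applying $Q$ gives $QM'(\lambda_0)v=0$. It follows that $M(\lambda_0)v=0$ and $\langle M'(\lambda_0)v,v\rangle=0$.

By division, $\Phi v=(-\Delta-\lambda_0^2)u$ with $\hat u\in H^{b-1}(\mathbb R^d)$. In particular $u\in X$. The functional calculus gives
$$\langle R_\lambda\Phi v,\Phi v\rangle=\langle\Phi v,u\rangle+(\lambda^2-\lambda_0^2)\|u\|_2^2+(\lambda^2-\lambda_0^2)^2\langle R_\lambda u,u\rangle .$$
Thus $0=\langle M'(\lambda_0)v,v\rangle=2\lambda_0\|u\|_2^2$. Hence $\Phi v=0$ and $Jv=M(\lambda_0)v=0$, so $v=0$.

By the Fredholm alternative, $\tilde M(\lambda_0)$ is invertible. Therefore $M(\lambda)$ is invertible for all nearby $\lambda\ne\lambda_0$. By Lemma 6, $m=\tilde M^{-1}\tilde w$ lies in $B$ near each point of $\mathbb S_0$. ∎

## 8. Optimality: proof of Theorem 5

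### (a) Regularity

Suppose $W$ is bounded on $L^p$, and let $\mathsf S=W_+^*W_-$. For Schwartz $f$, the explicit kernel of $e^{it\Delta}$ gives
$$\|e^{it\Delta}f\|_p=(4\pi t)^{-d/2}(2t)^{d/p}\big(\|\hat f\|_p+o(1)\big),\qquad t\to+\infty .$$
By the intertwining property, for Schwartz $f$ and $h$,
$$|\langle\mathsf Sf,h\rangle|=\lim_{t\to+\infty}|\langle We^{it\Delta}f,e^{it\Delta}h\rangle|\lesssim\|\hat f\|_p\|\hat h\|_{p'}. \tag{8.1}$$
For compactly supported $\varphi\in L^2$ satisfying (P), the standard formula for the scattering matrix of a rank one perturbation [Yaf, Ch. 6] reads
$$\widehat{(\mathsf S-I)f}(\lambda\omega)=-\frac{2ic_d\lambda^{d-2}}{M(\lambda)}\,\hat\varphi(\lambda\omega)\int_{\mathbb S}\overline{\hat\varphi(\lambda\omega')}\hat f(\lambda\omega')\,d\omega'.$$
In (8.1), take $\hat f$ and $\hat h$ to be smooth angular functions times a radial bump that concentrates at $\lambda$. This gives the necessary condition
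$$\sup_{\lambda>0}\frac{\lambda^{d-2}}{|M(\lambda)|}\,\|\hat\varphi(\lambda\,\cdot)\|_{L^p(\mathbb S)}\|\hat\varphi(\lambda\,\cdot)\|_{L^{p'}(\mathbb S)}<\infty. \tag{8.2}$$

Let $s=s(q)>0$, so that $d\ge4$ and $2s=\sigma-1$. Choose a nonzero radial $\theta_0\ge0$ in $C_c^\infty(\{1<|x|<2\})$. With $\jmath$ as in (3.4) and $b_k=k2^{-ks}$, set
$$\varphi(x)=\epsilon\,\theta_0(x)\sum_{k\ge1}b_k\big(\sin(2^kx_1)+2^{k\nu}\jmath(2^k|x|)\big).$$
The $k$th term has $C^L$ norm $O(b_k2^{kL})$ for every $L$. Hence $\varphi\in C^\tau\cap H^\tau$ for all $\tau<s$.

The function $F$ is bounded on $[0,\infty)$, by continuity and Step 1 of Section 4 with $q=2$. So $|M-1|\le1/2$ when $\epsilon$ is small.

Near $2^ke_1$, the odd part of $\hat\varphi$ equals $\frac{\epsilon b_k}{2i}\hat\theta_0(\xi-2^ke_1)+O(2^{-kL})$ for every $L$. Its modulus is therefore $\gtrsim b_k$ on a cap of $\{|\xi|=2^k\}$ of angular measure comparable to $2^{-k(d-1)}$.

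The even part of $\hat\varphi$ is radial. On $|\xi|=2^k$ it equals
$$\epsilon\sum_lb_l2^{l\nu}\int_1^2\theta_0(r)\jmath(2^lr)\jmath(2^kr)r^{d-1}dr .$$
By (3.4) and integration by parts, the terms with $l\ne k$ sum to $O(2^{-kL})$. The term $l=k$ is comparable to $b_k2^{-k\nu}$, because $\jmath(r)=Cr^{-\nu}\cos(r-\nu\pi/2)+O(r^{-\nu-1})$ with $C>0$.

The $L^r(\mathbb S)$ norm of a function dominates those of its even and odd parts. Hence, for large $k$,
$$2^{k(d-2)}\|\hat\varphi(2^k\cdot)\|_{L^q(\mathbb S)}\|\hat\varphi(2^k\cdot)\|_{L^{q'}(\mathbb S)}\gtrsim b_k^2\,2^{k(d-2-(d-1)/q-\nu)}=k^2 .$$
Thus (8.2) fails for $p=q$ and for $p=q'$.

### (b) Integrability

For Schwartz $f$, the identity $(1+H)Wf=W(1-\Delta)f$ gives
$$\langle Wf,\varphi\rangle(1-\Delta)^{-1}\varphi=(1-\Delta)^{-1}W(1-\Delta)f-Wf\in L^p .$$
This proves the claim unless $VW=0$. In that case $W$ commutes with $e^{it\Delta}$, so
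$$\|Wf-f\|_2=\|(W-I)e^{it\Delta}f\|_2\to0\qquad(t\to-\infty).$$
Then $W=I$, and hence $\varphi=0$.

### (c) Decay under (P)

For $d\ge2$, take $\varphi=x_1\langle x\rangle^{-d-1}$, a multiple of $\partial_1\langle x\rangle^{1-d}$. The Fourier transform of $\langle x\rangle^{-c}$ with $c>0$ is a Bessel kernel, which is positive and smooth away from $0$. So $M(\lambda)$ is defined and $\operatorname{Im}M(\lambda)>0$ for every $\lambda>0$.

Since $\Delta\varphi\in L^1$ and $\varphi\notin L^1$, we have
$$(1-\Delta)^{-1}\varphi=\varphi+(1-\Delta)^{-1}\Delta\varphi\notin L^1.$$
By (b), $W$ is unbounded on $L^1$.

For $d=1$, take $\hat\varphi(\xi)=|\xi|^{1/2}e^{-\xi^2}$. Then $\int\varphi=0$, and all derivatives of $\varphi$ are $O(\langle x\rangle^{-3/2})$. Also
$$M(\lambda)=1+\frac1{2\pi}\int_0^\infty\frac{e^{-2t}\,dt}{t-\lambda^2-i0}$$
has positive imaginary part, and equals $\frac1\pi\log\frac1\lambda+O(1)$ as $\lambda\to0$.

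Let $\hat f(\eta)=e^{-ix\eta}\eta^{-1}\mathbf 1_{\{\epsilon<|\eta|<1\}}$. Since the sine integral is bounded, $\|f\|_\infty\lesssim1$ uniformly in $x$ and $\epsilon$. As $x\to+\infty$,
$$R_\lambda\varphi(x)=\frac i{2\lambda}e^{i\lambda x}\hat\varphi(\lambda)+o(1)$$
uniformly for $\epsilon\le\lambda\le1$. By (2.5) and the Riemann–Lebesgue lemma, the value at $x$ of the continuous function $(I-W)f$ tends to
$$\frac i{4\pi}\int_\epsilon^1\frac{e^{-2\lambda^2}}{\lambda M(\lambda)}\,d\lambda .$$
This is unbounded as $\epsilon\to0$. So $W$ is unbounded on $L^\infty$.

### (d) Decay without (P)

Put
$$u_0=\cos(x_1)\langle x\rangle^{-d}+Ce^{-|x|^2/\rho^2},\qquad u=-\Delta u_0,\qquad\phi=(-\Delta-1)u .$$
The function $(-\Delta-1)u_0$ and all its derivatives are $O(\langle x\rangle^{-d-1})$. Hence the same holds for $\phi$, and $\int\phi=0$. Also $u\in H^2\setminus L^1$.

Choose $\rho$ large and then $C>0$ large, so that $\langle u,\phi\rangle<0$. Set $\varphi=|\langle u,\phi\rangle|^{-1/2}\phi$. Then $Hu=u$.

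We have $\hat u_0>0$ and $\hat\phi=(|\xi|^2-1)|\xi|^2\hat u_0$. So (2.4) gives $\operatorname{Im}M(\lambda)>0$ for all positive $\lambda\ne1$. For $f\in X$, the identity
$$\langle(H-\lambda^2)^{-1}f,f\rangle=\langle R_\lambda f,f\rangle-M(\lambda)^{-1}\langle R_\lambda f,\varphi\rangle\langle R_\lambda\varphi,f\rangle$$
shows that the left side has continuous boundary values at those $\lambda$. Since $H\ge0$, its singular spectrum is therefore contained in $\{0,1\}$.

Zero is not an eigenvalue, because $H\ge-\Delta$. The eigenvalue $1$ is simple, because $V$ has rank one and $-\Delta$ has no eigenvalues. By completeness, $I-WW^*$ is the projection onto $\mathbb Cu$.

If $W$ were bounded on both $L^1$ and $L^\infty$, this projection would be bounded on $L^1$. That is impossible, since $u\notin L^1$. ∎
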